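\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hk}{\widehat{\kappa}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\oP}{\overline{\Pi}}

\title{\textbf{Necessary and sufficient conditions for asymptotic $n$-tuple laws at first and last passage}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A L\'evy process which crosses a barrier leaves an overshoot and two undershoots. Kyprianou, Pardo and Rivero obtained the limit law of this triple at a distant barrier when the mean ladder height is finite, and gave three sufficient conditions for its convergence after division by the level. We determine all the cases of infinite mean in which a limit law exists. We show that if the undershoot alone, or the crossing jump alone, has a non-degenerate limit under some norming and centring, about which nothing is assumed, then the process is attracted to a strictly stable process with positive jumps. The norming is then necessarily linear, and the whole first passage quintuple converges. For the overshoot alone, again under arbitrary norming and centring, the criterion is regular variation of the ascending renewal function, which is strictly weaker. These are special cases of one theorem on non-negative linear combinations of the gaps left at first passage. The results cover random walks, and extend to last passage and to barriers tending to zero.
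\end{abstract}

\section{Introduction}

Our subject is the question of when the overshoot and undershoots of a L\'evy process at a distant barrier have a limit law. We first set up the notation, largely following Kyprianou, Pardo and Rivero \cite{KPR}.

Let $X$ be a real L\'evy process issued from $0$, with characteristic exponent $\Psi(\theta)=-\log\e(e^{i\theta X_1})$ and L\'evy measure $\Pi_X$. Put $\oP^+_X(x)=\Pi_X(x,\infty)$ and $\oP^-_X(x)=\Pi_X(-\infty,-x)$. We assume throughout that $\limsup_{t\to\infty}X_t=\infty$ a.s.

Let $H$ and $\widehat H$ be the ascending and the (possibly killed) descending ladder height subordinators. Their Laplace exponents $\kappa$ and $\hk$ are normalised so that
\begin{equation}\label{WH}
\Psi(\theta)=\kappa(-i\theta)\,\hk(i\theta).
\end{equation}
Compound Poisson processes are allowed, with weak ascending and strict descending ladder heights. The renewal measures $V$ and $\hV$ have Laplace transforms $1/\kappa$ and $1/\hk$, and we write $V(x)=V[0,x]$ and $\hV(x)=\hV[0,x]$. Note that $V(\infty)=\infty$. The L\'evy measure of $H$ is $\Pi_H$, its tail is $\oP_H$, and $\mu_+=\e(H_1)$.

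For $x>0$ let $\tau^+_x=\inf\{t>0:X_t>x\}$. Put $\overline X_t=\sup_{s\le t}X_s$ and $G_x=\sup\{s<\tau_x^+:X_s=\overline X_s\}$. The four points $X_{\tau^+_x-}\le\overline X_{\tau^+_x-}\le x\le X_{\tau^+_x}$ are separated by the three gaps
\[
\cD_x=\overline X_{\tau^+_x-}-X_{\tau^+_x-},\qquad
\cU_x=x-\overline X_{\tau^+_x-},\qquad
\cO_x=X_{\tau^+_x}-x .
\]
The undershoot is $\cV_x=\cU_x+\cD_x$, and the crossing jump is $\cU_x+\cD_x+\cO_x$. We shall use the spatial part of the quintuple law, together with Vigon's identity \cite{V1}, in the following form.

\begin{theorem}[Doney and Kyprianou \cite{DK}; Griffin and Maller {\cite[Section 3]{GM}}]\label{T1}
Let $\Lambda(dl,dh)=\hV(dl)\Pi_X(l+dh)$ for $l\ge0$, $h>0$. The second marginal of $\Lambda$ is $\Pi_H$. For every $x>0$ and every measurable $\varphi\ge0$ with $\varphi(0,0,0)=0$,
\begin{equation}\label{law}
\e\,\varphi(\cU_x,\cD_x,\cO_x)=\int_{[0,x]}V(dy)\int_{\{h>x-y\}}\Lambda(dl,dh)\,\varphi(x-y,\,l,\,h-x+y).
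\end{equation}
\end{theorem}

Theorem 3 of \cite{KPR} shows that, for non-lattice $X$, the triple $(\cU_x,\cV_x,\cO_x)$ converges in law exactly when $\mu_+<\infty$; see Bertoin and Savov \cite{BS} for the atom due to creeping. Parts (ii)--(iv) of that theorem give the limit of $x^{-1}(\cU_x,\cV_x,\cO_x)$ under three separate hypotheses. The first is attraction to a strictly stable law with positivity parameter in $(0,1)$. The other two are regular variation conditions on $\oP_X^+$, one for oscillating processes with $\e(\widehat H_1)<\infty$ and one for processes drifting to $+\infty$. This leaves open which other processes, normings and limit laws can occur. We settle these questions, and show that it is enough to observe a single variable.

The paper is arranged as follows. Section \ref{results} states the results and compares them with earlier converse theorems. The proofs occupy Section \ref{proofs}. Section \ref{examples} contains examples which show that the distinctions made in the statements are needed.

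\section{Asymptotic laws at first and last passage times}\label{results}

The classical converse in this area is the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}: $\cU_x/x$ or $\cO_x/x$ has a non-degenerate limit if and only if $V$ is regularly varying with index in $(0,1)$. Greenwood, Omey and Teugels \cite{GOT} and Rivero \cite{Riv} expressed this through Sina\u\i's condition. Kevei \cite{Kev} recently proved that, for a renewal process, regular variation already follows if the probability that the step straddling $x$ exceeds $x$ has a positive limit. These results fix the scale $x$ in advance, and they involve $H$ only. Doney \cite{D95} characterised stable attraction of a random walk through the joint law of the first ladder height and ladder \emph{time}. For processes drifting to $-\infty$, which we do not consider, see Doney, Kl\"uppelberg and Maller \cite{DKM}.

The undershoot depends on both Wiener--Hopf factors. The following inequalities keep the descending one under control.

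\begin{lemma}\label{L1}
For $x\ge0$ and $r>0$,
\begin{gather}
V[x,x+r]\le V(r),\qquad \hV[x,x+r]\le\hV(r),\qquad V(r)\oP_H(r)\le1,\label{sub}\\
\Lambda(l>r)\le\Lambda(h>r)=\oP_H(r),\qquad \hV(r)\oP_X^+(2r)\le\oP_H(r).\label{depth}
\end{gather}
\end{lemma}

\begin{proof}
The first two inequalities follow from the strong Markov property, and the third from \eqref{law} at level $r$. Next,
\[
\Lambda(l>r)\le\int_{(r,\infty)}\Pi_X(dz)\,\hV[r,z)\le\int_{(r,\infty)}\Pi_X(dz)\,\hV[0,z-r)=\Lambda(h>r).
\]
Finally, $l\le r$ and $l+h>2r$ imply $h>r$.
\end{proof}

We say that real random variables $Z_x$ \emph{converge in type} if there are $a(x)>0$ and $b(x)\in\mathbb R$ such that $(Z_x-b(x))/a(x)$ converges in law to a non-constant real random variable. The functions $a$ and $b$ are arbitrary.

For $\gamma\in(0,1)$ and $\hg\in[0,1]$, let $S=S^{\gamma,\hg}$ be the L\'evy process with characteristic exponent $(-i\theta)^\gamma(i\theta)^{\hg}$. Up to a scale factor, these are all the strictly stable processes which have positive jumps. The index is $\alpha=\gamma+\hg$ and the positivity parameter is $\rho=\gamma/\alpha$. We say that $X$ is \emph{attracted} to $S$ if $X_t/m(t)$ converges in law to $S_1$ as $t\to\infty$ for some positive function $m$. Such an $m$ is regularly varying and may be chosen continuous and strictly increasing. We denote its inverse by $n$.

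\begin{theorem}\label{T2}
Assume that $\mu_+=\infty$. Let $c_1,c_2,c_3\ge0$ with $c_1+c_3>0$, and put
\[
Z_x=c_1\,\cU_x+c_2\,\cD_x+c_3\,\cO_x .
\]
\begin{enumerate}
\item[(i)] If $c_2>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z_x$ converges in type as $x\to\infty$.
\item[(b)] $V$ and $\hV$ are regularly varying at $\infty$, with indices $\gamma\in(0,1)$ and $\hg\in[0,1]$.
\item[(c)] $X$ is attracted to $S^{\gamma,\hg}$ for some $\gamma\in(0,1)$ and $\hg\in[0,1]$.
\end{enumerate}
In that case the parameters in (b) and (c) agree, and
\begin{equation}\label{quint}
\left(\frac{G_x}{n(x)},\ \frac{\tau_x^+-G_x}{n(x)},\ \frac{\cU_x}{x},\ \frac{\cD_x}{x},\ \frac{\cO_x}{x}\right)
\end{equation}
converges in law to the corresponding quintuple of $S$ at level $1$. The last three coordinates of the limit have the law
\begin{equation}\label{limit}
\frac{\sin\pi\gamma}{\pi}\,\frac{\Gamma(1+\alpha)}{\Gamma(\gamma)\Gamma(1+\hg)}\,
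\frac{(1-u)^{\gamma-1}}{(u+l+w)^{1+\alpha}}\;du\;d(l^{\hg})\;dw
\end{equation}
on $0<u<1$, $l\ge0$, $w>0$, where $d(l^0)$ means $\delta_0(dl)$.
\item[(ii)] If $c_2=0$, then $Z_x$ converges in type as $x\to\infty$ if and only if $V$ is regularly varying at $\infty$ with index in $(0,1)$.
\end{enumerate}
In both cases, if $Z_x$ converges in type, then $a(x)/x$ has a limit in $(0,\infty)$ and $b(x)/x$ has a finite limit.
\end{theorem}

Part (i) applies to the undershoot and to the crossing jump, and part (ii) to $\cU_x$ and to $\cO_x$. Running a random walk with a Poisson clock does not change $Z_x$, so the criteria apply to random walks, lattice or not.

\begin{remark}
The substance of the theorem is the implication (a)$\Rightarrow$(b). The passage from (c) to \eqref{quint} is the invariance principle argument used by Rogozin \cite{Rog} and in \cite{Riv,KPR}. The limits in parts (iii) and (iv) of \cite[Theorem 3]{KPR} are the cases $\hg=1$ and $\hg=0$ of \eqref{limit}. We consider affine normalisations only; non-linear ones lead to further limit laws, as in Erickson \cite{E70}. Coefficients of mixed sign are not treated.
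\end{remark}

\begin{remark}
By the classical description of domains of attraction, (c) can be read from the characteristics of $X$. It holds exactly when $\oP_X^+$ is regularly varying with index $-\alpha\in(-2,0)$, the ratio $\oP_X^-/\oP_X^+$ has a finite limit, and no centring is needed. The last requirement is empty for $\alpha<1$, and means $\e(X_1)=0$ for $\alpha>1$. For $\alpha=1$ it means that the ratio tends to $1$, and that the mean of $X_1$ after removal of the jumps of modulus exceeding $x$, divided by $x\oP_X^+(x)$, has a finite limit. An integral test for $\mu_+<\infty$ is given in \cite{DM}.
\end{remark}

If $X$ is non-lattice, has positive jumps and $\mu_+<\infty$, then the limit law of $(\cU_x,\cV_x,\cO_x)$ found in \cite{KPR,BS} has non-degenerate marginals, since each has a non-zero absolutely continuous part. Together with Theorem \ref{T2}, this gives a complete answer.

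\begin{corollary}
Let $X$ be non-lattice with $\Pi_X(0,\infty)>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cV_x$ converges in type.
\item[(ii)] After an affine normalisation of each coordinate, $(\cU_x,\cV_x,\cO_x)$ has a limit law with non-degenerate marginals.
\item[(iii)] Either $\mu_+<\infty$, or $X$ is attracted to a strictly stable process with positive jumps.
\end{enumerate}
\end{corollary}

Suppose next that $0$ is regular for both half-lines. Let $\p^\uparrow$ be the law of $X$ issued from $0$ and conditioned to stay positive, and let $U_x=\sup\{t:X_t\le x\}$. By Theorem 2 of \cite{KPR} and its proof, $(x-X_{U_x-},X_{U_x}-x)$ has under $\p^\uparrow$ the law of $(\cU_x,\cD_x+\cO_x)$. At last passage it is therefore the overshoot which detects stable attraction.

\begin{corollary}
Assume that $0$ is regular for both half-lines and that $\mu_+=\infty$. Under $\p^\uparrow$, the overshoot $X_{U_x}-x$ converges in type if and only if $(X,\p)$ is attracted to a strictly stable process with positive jumps. The undershoot $x-X_{U_x-}$ converges in type if and only if $V$ is regularly varying with index in $(0,1)$.
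\end{corollary}

The same classification holds for small barriers.

\begin{theorem}\label{T3}
Assume that $0$ is regular for $(0,\infty)$, with no condition on $\mu_+$. Then Theorem \ref{T2} holds with $x\downarrow0$, with regular variation at $0$, and with attraction as $t\downarrow0$.
\end{theorem}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{proofs}

We begin with (a)$\Rightarrow$(b). We first show that the norming grows at most linearly. We then pass to subsequential scaling limits of \eqref{law}, in which $Z$ has the same type at every level, and solve this exact problem by examining both tails of the limit law. Proving regular variation by identifying subsequential limits is a familiar strategy, used for instance in \cite{Kev}.

Until (a)$\Rightarrow$(b) is proved, we assume that $c_2>0$, that $c_1+c_2+c_3=1$, and that $(Z_x-b(x))/a(x)$ converges in law to a non-constant $\xi$. Put $c_0=c_1-c_3$. In \eqref{law} we write $u=x-y$, $w=h-u$ and
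\[
Y=c_2l+c_3h,\qquad Z=c_1u+c_2l+c_3w=Y+c_0u .
\]
Both $Y$ and $Z$ are at most $\max(l,h)$. The letter $k$ denotes positive constants which may change from one occurrence to the next.

Let $s(x)=a(x)+|b(x)|$. Every sequence of levels tending to $\infty$ has a subsequence along which $Z_x/s(x)$ converges in law to $A\xi+B$, where $A\ge0$ and $A+|B|=1$. This limit is finite and is not a.s.\ zero. Hence there are $\epsilon\in(0,1)$ and $x_0>0$ such that
\begin{equation}\label{tight}
\p(Z_x>\epsilon s(x))\ge\epsilon\quad(x\ge x_0),\qquad
\lim_{K\to\infty}\limsup_{x\to\infty}\p(Z_x>Ks(x))=0 .
\end{equation}

\begin{lemma}\label{L2}
We have $s(x)=O(x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $Y_x=Z_x-c_0\,\cU_x$, so that $|Y_x-Z_x|\le x$. For $R>0$,
\[
g_R(x):=\p(Y_x>R)=\int_{[0,x]}V(dy)K_R(x-y),\qquad K_R(u)=\Lambda(h>u,\,Y>R).
\]
We use the integral to define $g_R(0)$ as well. The function $K_R$ is non-increasing, and $K_R(0)\le2\oP_H(R)$ by \eqref{depth}. So \eqref{sub} gives
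\begin{equation}\label{g1}
g_R(x)\le2V(x)/V(R).
\end{equation}
We also have
\begin{equation}\label{g2}
g_R(x')\le\Big(1+\frac{V(x')}{V(x)}\Big)\sup_{0\le y\le x}g_R(y),\qquad x'\ge x>0 .
\end{equation}
Indeed, the part $y<x'-x$ of the integral for $g_R(x')$ is at most $V(x')K_R(x)$, and $K_R(x)\le g_R(x)/V(x)$. By the strong Markov property at the entrance time $T$ of $H$ into $[x'-x,\infty)$, the remaining part equals $\e[g_R(x'-H_T);H_T\le x']$.

Put $\sigma(x)=x+\sup_{x_0\le y\le x}s(y)$ for $x\ge x_0$. If $x_0\le y\le x$, then either $\epsilon s(y)\le2y$, or $g_{\epsilon s(y)/2}(y)\ge\epsilon$ by \eqref{tight}. In both cases $V(\epsilon s(y)/2)\le2V(x)/\epsilon$, by \eqref{g1} in the second. As $V$ is unbounded and subadditive, $\sigma(x)$ is finite and, for some constant $C$,
\begin{equation}\label{g3}
V(2\sigma(x))\le CV(x),\qquad x\ge x_0 .
\end{equation}

There is a $K$ such that $g_{K\sigma(x)}(y)\le\epsilon/(2+2C)$ whenever $x\ge x_0$ and $0\le y\le x$. This follows from \eqref{tight} for large $y$ and from \eqref{g1} for bounded $y$. By \eqref{g2} and \eqref{g3},
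\[
\p(Z_{x'}>K\sigma(x)+x')\le\epsilon/2,\qquad x\le x'\le2\sigma(x).
\]
Comparison with \eqref{tight} gives $\epsilon s(x')\le(K+2)\sigma(x)$ for such $x'$. Thus $\sigma(2\sigma(x))\le C'\sigma(x)$ for a constant $C'$.

Define $x_{j+1}=2\sigma(x_j)$ for $j\ge0$. Then $x_{j+1}\ge2x_j$ and $x_{j+2}\le C'x_{j+1}$. For $j\ge1$ and $x\in[x_j,x_{j+1}]$ we obtain $s(x)\le x_{j+2}\le C'^2x$.
\end{proof}

We now introduce the scaling limits. For $r>0$ put $\kappa_r(\lambda)=\kappa(\lambda/r)/\kappa(1/r)$, and define the measures
\[
V_r=\kappa(1/r)V(r\,\cdot),\qquad
\Lambda_r=\frac{\Lambda(r\,\cdot)}{\kappa(1/r)},\qquad
\hV_r=\frac{\hV(r\,\cdot)}{\hV(r)},\qquad
\Pi_r=\frac{\hV(r)\Pi_X(r\,\cdot)}{\kappa(1/r)} .
\]
We have $\int(1-e^{-h})\,d\Lambda_r\le1$. Lemma \ref{L1} gives $1/\lceil1/t\rceil\le\hV_r(t)\le\lceil t\rceil$ and $\hV_r(t)\Pi_r(2t,\infty)\le\Lambda_r(h>t)$. So every sequence tending to $\infty$ has a subsequence $(r_j)$ along which, vaguely,
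\[
\Lambda_r\to\Lambda_*\text{ on }[0,\infty]\times(0,\infty],\qquad
\hV_r\to\hV_*\text{ on }[0,\infty),\qquad
\Pi_r\to\Pi_*\text{ on }(0,\infty].
\]
We call such a limit a \emph{tangent}. Along the subsequence, for $\lambda>0$,
\[
\kappa_r(\lambda)\to\kappa_*(\lambda)=d_*\lambda+\int(1-e^{-\lambda h})\,d\Lambda_*,
\qquad d_*=1-\int(1-e^{-h})\,d\Lambda_* .
\]
This is the Laplace exponent of a subordinator $H_*$, killed at rate $\Lambda_*(h=\infty)$. By convergence of Laplace transforms, $V_r$ converges vaguely to its renewal measure $V_*$.

If $\varphi\in C_c([0,\infty)\times(0,\infty])$, then $(l,z)\mapsto\varphi(l,z-l)1_{\{z>l\}}$ belongs to the same space. Hence
\begin{equation}\label{prod}
\Lambda_*(dl,dh)=\hV_*(dl)\Pi_*(l+dh)\quad\text{on }\{l<\infty\}.
\end{equation}
The inequalities $\Lambda_*(l>t)\le\Lambda_*(h>t)$ and $\hV_*[y,y+t]\le\hV_*(t)$ are inherited from Lemma \ref{L1}, and $\hV_*(t)>0$ for $t>0$. We write $N(t)=\Pi_*(t,\infty]$.

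Let $P^*_x$ be the law on $[0,\infty]^3$, with coordinates $(u,l,w)$, which is given by \eqref{law} with $V_*$ and $\Lambda_*$ in place of $V$ and $\Lambda$. Its mass at the origin is the probability that $H_*$ creeps over $x$. This probability is zero if $d_*=0$. If $d_*>0$, it is positive and tends to $1$ as $x\downarrow0$. See \cite[Theorems III.4 and III.5]{Ber}; independent killing does not affect these statements. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{L3}
Let $x>0$, $V_*\{x\}=0$ and $x_j\to x$. Then the law of $r_j^{-1}(\cU_{r_jx_j},\cD_{r_jx_j},\cO_{r_jx_j})$ converges to $P_x^*$. Under $P_x^*$,
\begin{equation}\label{type}
Z\overset{(d)}{=}A(x)\xi+B(x),\qquad A(x)\ge0,\quad A(x)+|B(x)|\le Cx,
\end{equation}
where $C$ does not depend on $x$.
\end{lemma}

\begin{proof}
It suffices to consider in \eqref{law} a continuous $\varphi\ge0$ on $[0,\infty]^3$ which vanishes on some cube $[0,\eta]^3$. Choose $\delta\in(0,\eta)$ with $\Lambda_*(h=\delta)=0$.

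The set $\{y=x\}\cup\{y+h=x\}$ is null for $V_*\otimes\Lambda_*$. This is clear if $V_*$ has no atoms. Otherwise $H_*$ is compound Poisson, and the sum of an atom of $V_*$ and a finite atom of the jump measure is again an atom of $V_*$, so it differs from $x$. Therefore the part $h>\delta$ of the rescaled integral converges to the corresponding part for $P_x^*$.

On $h\le\delta$ the integrand vanishes unless $l>\eta$. This part is thus at most
\[
\|\varphi\|_\infty V_{r_j}[x_j-\delta,x_j]\,\Lambda_{r_j}(h>\eta),
\]
which tends to $0$ as $j\to\infty$ and then $\delta\downarrow0$. This proves the convergence.

By Lemma \ref{L2}, $a(r_jx)/r_j$ and $b(r_jx)/r_j$ converge along a further subsequence, and \eqref{type} follows.
\end{proof}

Put $\phi_\zeta(\lambda)=(1-\zeta^\lambda)/(1-\zeta)$ for $0\le\zeta<1$, and $\phi_1(\lambda)=\lambda$. These are the exponents of pure killing, of multiples of Poisson processes, and of pure drift. The next two lemmas list the possible tangents.

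\begin{lemma}\label{L4}
If $V_*\{0\}>0$, then $c_3=0$, $\Lambda_*(l>0)=0$, and $\kappa_*=\phi_\zeta$ for some $\zeta\in[0,1)$.
\end{lemma}

\begin{proof}
Here $d_*=0$, and $\Lambda_*$ is finite and non-zero. We only use levels $x$ which are not atoms of $V_*$. For $x<t$,
\[
P_x^*(Z>t-x)\ge V_*\{0\}\,\Lambda_*(h>t,\,Y>t).
\]
By \eqref{type}, the left side tends to $0$ as $x\downarrow0$. So $Y=0$ a.e., which means that $c_3=0$ and $l=0$ a.e. Thus $Z=c_1u$, and $x-u$ is the last epoch in $[0,x]$ of a renewal process with some step law $\eta$ on $(0,\infty]$.

Suppose that $\eta$ is not a point mass, and let $z_0<z_1$ be the extreme points of its support. For $z_0<x<z_1$, the variable $u$ takes its largest value $x$ with probability $\eta(x,\infty]\in(0,1)$. By \eqref{type}, this probability equals the mass $q$ of $\xi$ at its right endpoint. Hence $\eta=(1-q)\delta_{z_0}+q\delta_{z_1}$ and $z_0>0$. Taking $x$ just above $z_0$, we see that $\xi$ has exactly two values.

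Now take $x$ just above $2z_0$. If $z_1>2z_0$, the last epoch has the three values $0,z_0,2z_0$. If $z_1<2z_0$, it has the three values $z_0,z_1,2z_0$. If $z_1=2z_0$, it has two values, and the smaller has probability $q(1-q)\ne q$. Each case contradicts \eqref{type}. So $\eta=\delta_z$ for some $z\in(0,\infty]$, and we take $\zeta=e^{-z}$.
\end{proof}

\begin{lemma}\label{L5}
Suppose that $V_*\{0\}=0$ and $\Lambda_*\ne0$. Then $\xi$ is bounded below, and the distribution function $F$ of $\xi_0=\xi-\operatorname{ess\,inf}\xi$ is regularly varying at $0$ with an index $\beta\in(0,1)$. Moreover $\kappa_*(\lambda)=\lambda^{1-\beta}$, and $Z$ has the law of $A(1)x\xi_0$ under $P_x^*$ for every $x>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: removing the centring.} As $H_*$ is not compound Poisson, $V_*$ has no atoms. Its support is a closed semigroup with arbitrarily small positive elements, so it is $[0,\infty)$.

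We have $P_x^*(Z\le t)>0$ for all $t>0$. If $d_*>0$, this is due to creeping. If $d_*=0$, then $\Lambda_*$ is infinite while $\Lambda_*(\max(l,h)>t)<\infty$. So
\begin{equation}\label{small}
\Lambda_*(l\le t,\ \delta<h\le t)>0\quad\text{for some }\delta>0,
\end{equation}
and it remains to note that $V_*(x-\delta,x]>0$.

Off the origin, $u$ and $w$ are $P_x^*$-a.s.\ positive. Hence $P_x^*(Z=0)$ is the creeping probability, which is less than $1$ because $\Lambda_*\ne0$. It follows from \eqref{type} that $A(x)>0$, that $\xi$ is bounded below, and that
\[
Z\overset{(d)}{=}A(x)\xi_0\quad\text{under }P_x^*,\qquad 0<A(x)\le Cx .
\]
In particular the creeping probability does not depend on $x$, so $d_*=0$. Lemma \ref{L3} and a diagonal argument show that $x\mapsto P_x^*$ is continuous, and therefore so is $A$. Since $Z$ is finite, $\Lambda_*(Y=\infty)=0$. In particular $l<\infty$ a.e., and \eqref{prod} describes all of $\Lambda_*$.

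\medskip
\emph{Step 2: large values of $Z$.} Put $T(t)=\Lambda_*(Y>t)$, which is finite for $t>0$.

If $T\equiv0$, then $Z=c_1u$. The right endpoint of the law of $u$ is $\min(x,R)$, where $R=\sup\{t:\Lambda_*(h>t)>0\}$. So in this case
\begin{equation}\label{caseA}
A(x)=k\min(x,R).
\end{equation}

Suppose now that $T\not\equiv0$, and write $\overline F=1-F$. The definition of $P_x^*$ gives
\begin{equation}\label{sand}
\Lambda_*(h>x,\ Y>t+x)\le\frac{\overline F(t/A(x))}{V_*(x)}\le T(t-x),\qquad t>x .
\end{equation}
As $x\downarrow0$, both bounds tend to $T(t)$ at continuity points of $T$, while $A(x)$ tends continuously to $0$. Thus $\overline F(tz)/\overline F(t_0z)\to T(t)/T(t_0)$ as $z\to\infty$, for continuity points $t,t_0$ with $T(t_0)>0$. By the characterisation theorem for regular variation \cite[Theorem 1.4.1]{BGT}, $T(t)=kt^{-p}$. Here $p>0$, because $T(\infty)=0$.

We claim that, for fixed $x$,
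\begin{equation}\label{strip}
\Lambda_*(h\le x,\ l>t)=o(t^{-p}),\qquad t\to\infty .
\end{equation}
Assume first that $c_3>0$. By \eqref{prod}, the left side is at most $N(t)\sup_{y\ge t}\hV_*[y,y+x]$. The supremum is bounded, and it tends to $0$ if $\hV_*$ is a finite measure. In either case it is $o(\hV_*(t/2))$. Since $\hV_*(t/2)N(t)\le\Lambda_*(h>t/2)\le T(c_3t/2)$, we obtain \eqref{strip}.

Assume next that $c_3=0$. Then $Y=c_2l$, so $\hV_*(dl)N(l)=kl^{-1-p}dl$ on $(0,\infty)$. Integrating over $[t,t+1]$ gives $\hV_*(1)N(t)\ge k(t+1)^{-1-p}$. The non-decreasing function $f(t)=\log(N(1)/N(t))$ is therefore $O(\log t)$. For $t\ge1$,
\begin{align*}
\Lambda_*(h\le x,\ t<l\le2t)&=k\int_t^{2t}l^{-1-p}\Big(1-\frac{N(l+x)}{N(l)}\Big)dl\\
&\le kt^{-1-p}\int_t^{2t}\big(f(l+x)-f(l)\big)dl\le kt^{-1-p}xf(2t+x).
\end{align*}
Summing over dyadic intervals proves \eqref{strip}.

Since $h\le x$ and $Y>t+x$ imply $l>t$, relations \eqref{sand} and \eqref{strip} give $\overline F(t/A(x))\sim V_*(x)T(t)$ as $t\to\infty$, for each $x$. Comparing different values of $x$, we find
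\begin{equation}\label{caseB}
V_*(x)=kA(x)^p,\qquad x>0 .
\end{equation}
In both \eqref{caseA} and \eqref{caseB}, $A$ is non-decreasing.

\medskip
\emph{Step 3: small values of $Z$.} Put
\[
L_t(u)=\Lambda_*(h>u,\ Y+c_0u\le t),\qquad M(t)=\int_0^1L_t(u)\,du .
\]
Then $M(t)$ is finite, and it is positive by \eqref{small}. We claim that, for each $\delta>0$,
\begin{equation}\label{conc}
\int_\delta^\infty L_t(u)\,du=o(M(t)),\qquad t\downarrow0 .
\end{equation}
If $c_1>0$, this holds because $L_t(u)=0$ for $u>t/c_1$. If $c_1=0$, then $c_3>0$, and $Z\le t$ forces $h-t/c_3\le u<h$. So the integral in \eqref{conc} is at most $\Lambda_*(h>\delta)t/c_3$. On the other hand $T(t)/2\le\Lambda_*(h>t)\le T(c_3t)$. For a small fixed $\theta>0$ this gives
\[
\Lambda_*(l\le t,\ \theta t<h\le t)\ge\tfrac12T(\theta t)-2T(c_3t)\ge t^{-p}.
\]
Hence $M(t)\ge\theta t^{1-p}$ for small $t$, and \eqref{conc} follows.

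For $\varphi\in C_c(0,\infty)$, Fubini's theorem and \eqref{conc} yield, as $t\downarrow0$,
\[
\int_0^\infty\varphi(x)\frac{F(t/A(x))}{M(t)}\,dx
=\int_0^\infty\frac{L_t(u)}{M(t)}\Big(\int\varphi(y+u)V_*(dy)\Big)du\longrightarrow\int\varphi\,dV_* .
\]
The functions $x\mapsto F(t/A(x))/M(t)$ are non-increasing, so their primitives are concave. Therefore $V_*$ is concave, and these functions converge to its derivative $v(x)$ for all but countably many $x$. As $V_*$ has full support, $v>0$. Thus
\[
\frac{F(t/A(x))}{F(t/A(x'))}\longrightarrow\frac{v(x)}{v(x')}
\]
for $x,x'$ outside a countable set. The range of $A$ contains an interval. So the characterisation theorem shows that $F$ is regularly varying at $0$ with some index $\beta\ge0$, and that
\begin{equation}\label{dens}
v(x)=kA(x)^{-\beta}.
\end{equation}
We have $\beta>0$, since a constant density would give $\kappa_*(\lambda)=\lambda$.

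\medskip
\emph{Step 4: conclusion.} In the case \eqref{caseB}, equation \eqref{dens} reads $V_*'=kV_*^{-\beta/p}$, with $V_*(0)=0$. Hence $A(x)=kx^{1/(p+\beta)}$. The bound $A(x)\le Cx$ holds on all of $(0,\infty)$, so $A$ is linear.

In the case \eqref{caseA}, suppose that $R<\infty$. Then $u$ has the same law under $P_R^*$ and $P_{2R}^*$. Its density under $P_x^*$ is $v(x-u)\Lambda_*(h>u)$, so $v(R-u)=v(2R-u)$ for a.e.\ $u\in(0,R)$. This contradicts \eqref{dens}. So $R=\infty$, and again $A$ is linear.

In both cases $v(x)=kx^{-\beta}$. Local integrability forces $\beta<1$, and $\kappa_*(1)=1$ gives $\kappa_*(\lambda)=\lambda^{1-\beta}$.
\end{proof}

\begin{lemma}\label{L6}
The function $\kappa$ is regularly varying at $0$.
\end{lemma}

\begin{proof}
The curve $r\mapsto\kappa_r$ is continuous and relatively compact for locally uniform convergence on $(0,\infty)$. Its set $\mathcal K$ of limit points as $r\to\infty$ is therefore connected. A tangent with $\Lambda_*=0$ has $\kappa_*=\phi_1$, and the index $\beta$ in Lemma \ref{L5} depends only on $\xi$. So, by Lemmas \ref{L4} and \ref{L5}, $\mathcal K$ lies in the union of the compact arc $\{\phi_\zeta:0\le\zeta\le1\}$ and at most one further point $\lambda^{1-\beta}$. If $\mathcal K$ consists of that point, we are done.

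Otherwise $\mathcal K$ lies in the arc. Put $\zeta(r)=\kappa_r(2)-1\in[0,1]$. If $\kappa_{r_j}\to\phi_\zeta$ and $\theta_j\to\theta\in(0,\infty)$, then $\zeta(r_j)\to\zeta$ and $\kappa_{\theta_jr_j}\to\phi_{\zeta^{1/\theta}}$. Hence
\begin{equation}\label{dyn}
\zeta(\theta r)-\zeta(r)^{1/\theta}\to0\quad\text{locally uniformly in }\theta>0 .
\end{equation}
Suppose that $\limsup\zeta(r)>\delta>0$. For large $r$, \eqref{dyn} shows that $\zeta(r)\ge\delta$ implies $\zeta\ge\delta$ on $[2r,4r]$, and so by induction on $[2r,\infty)$. Thus $\underline\zeta=\liminf\zeta(r)>0$. By \eqref{dyn} again, $\underline\zeta=\underline\zeta^{1/2}$, so $\underline\zeta=1$. We conclude that $\mathcal K=\{\phi_0\}$ or $\mathcal K=\{\phi_1\}$.
\end{proof}

\begin{lemma}\label{L7}
The index of $\kappa$ is neither $1$ nor $0$.
\end{lemma}

\begin{proof}
Suppose that the index is $1$, and put $c=\max(c_1,c_3)$. For given $(l,h)$, the condition $Z\le t$ confines the variable $y$ in \eqref{law} to an interval of length $t/c$. So Lemma \ref{L1} gives, for all $x,r,K>0$,
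\begin{equation}\label{one}
\p(\epsilon r<Z_x\le Kr)\le2V(Kr/c)\,\oP_H(\epsilon r).
\end{equation}
The right side tends to $0$ as $r\to\infty$, because every tangent has $\Lambda_*=0$. By \eqref{tight}, for a suitable $K$, the left side is at least $\epsilon/2$ when $r=s(x)$ and $x$ is large. So $s(x)$ stays bounded as $x\to\infty$.

There is then a $K'$ such that $\p(\min(\cU_x,\cO_x)<K')\ge1/2$ for large $x$. On this event $H$ visits $[x-K',x+K']$, whence $V[x-K',x+K'+1]\ge V(1)/2$. This gives $\liminf V(x)/x>0$, which contradicts the elementary renewal theorem since $\mu_+=\infty$.

Suppose that the index is $0$. By Lemma \ref{L4}, $c_3=0$, and every tangent has $V_*=\delta_0$ and $\Lambda_*=\delta_{(0,\infty)}$. From \eqref{prod} and $\hV_r(1)=1$ we get $\hV_*=\delta_0$ and $\Pi_*=\delta_\infty$. So $V$ and $\hV$ are slowly varying, and $V(x)\hV(x)\oP_X^+(2x)\to1$.

By \eqref{law}, the law of $(x-\cU_x,\cD_x)$ dominates $\oP_X^+(2x)V(dy)\hV(dl)$ on $[0,x]^2$. It is therefore within $o(1)$, in total variation, of the law of an independent pair $(I_x,J_x)$ with distribution functions $V(\cdot)/V(x)$ and $\hV(\cdot)/\hV(x)$ on $[0,x]$. Hence $(c_2J_x-c_1I_x+c_1x-b(x))/a(x)$ converges in law to $\xi$.

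Fix $\delta\in(0,1)$. For some $K$ and all large $x$, the variable $c_2J_x-c_1I_x$ lies with probability at least $1-\delta$ in an interval of length $K\min(c_1,c_2)a(x)$. Conditioning on either variable and using \eqref{sub}, we obtain
\[
V(Ka(x))\ge(1-\delta)V(x),\qquad \hV(Ka(x))\ge(1-\delta)\hV(x).
\]
The first inequality shows that $a(x)\to\infty$. By slow variation, both inequalities persist for large $x$ with $K$ replaced by any positive constant and $\delta$ by $2\delta$. Thus $I_x/a(x)$ and $J_x/a(x)$ tend to $0$ in probability. This makes $\xi$ constant, a contradiction.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem \ref{T2}]
By Lemmas \ref{L6} and \ref{L7} and Karamata's Tauberian theorem, $V$ is regularly varying with an index $\gamma\in(0,1)$. Every tangent has $\kappa_*(\lambda)=\lambda^\gamma$, so Lemma \ref{L5} applies to it, and $l$ and $h$ are finite $\Lambda_*$-a.e.

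Fix a tangent. Let $\nu_u$ be the image of the restriction of $\Lambda_*$ to $\{h>u\}$ under the map $Y+c_0u$. For bounded continuous $\varphi$,
\begin{equation}\label{abel}
\e\,\varphi(A(1)x\xi_0)=\frac1{\Gamma(\gamma)}\int_0^x(x-u)^{\gamma-1}\nu_u(\varphi)\,du,\qquad x>0 .
\end{equation}
The function $u\mapsto\nu_u(\varphi)$ is right-continuous and $O(u^{-\gamma})$. By uniqueness of Laplace transforms, it is determined by the left side of \eqref{abel}.

Replacing $x$ by $\theta x$ changes that side in the same way as replacing $\varphi$ by $\varphi(\theta\,\cdot)$. Hence $\nu_{\theta u}(\theta E)=\theta^{-\gamma}\nu_u(E)$ for Borel sets $E$, and so
\[
\Lambda_*(h>\theta u,\ Y\in\theta E)=\theta^{-\gamma}\Lambda_*(h>u,\ Y\in E).
\]
Since $c_2>0$, the linear map $(l,h)\mapsto(Y,h)$ is invertible. Therefore $\Lambda_*(\theta\,\cdot)=\theta^{-\gamma}\Lambda_*$. Apply this to the set $\{l\le t,\ l+h>z\}$ and use \eqref{prod}:
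\[
\hV_*(\theta t)N(\theta z)=\theta^{-\gamma}\hV_*(t)N(z),\qquad 0<t\le z,\quad\theta>0 .
\]
It follows that $N>0$ everywhere, and that $\hV_*(\theta t)/\hV_*(t)$ does not depend on $t$. By monotonicity, subadditivity and $\hV_r(1)=1$, we get $\hV_*(t)=t^{\hg}$ for some $\hg\in[0,1]$, and $N(z)=kz^{-\gamma-\hg}$.

It remains to see that $\hg$ does not depend on the tangent. The measure $\nu_1$ is the image of $k(1+l+w)^{-1-\gamma-\hg}\,d(l^{\hg})\,dw$ under $c_1+c_2l+c_3w$. As $t\downarrow0$, its mass within distance $t$ of its left endpoint is of exact order $t^{1+\hg}$ if $c_3>0$, and $t^{\hg}$ if $c_3=0$. By \eqref{abel}, $\xi$ determines $\nu_1$ up to a dilation. So it determines $\hg$, and $\hV$ is regularly varying with index $\hg$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c) in Theorem \ref{T2}]
Put $\hk_r(\lambda)=\hk(\lambda/r)/\hk(1/r)$. By Karamata's theorem, $\kappa_r(\lambda)\to\lambda^\gamma$ and $\hk_r(\lambda)\to\lambda^{\hg}$ for $\lambda>0$. The laws with Laplace transforms $e^{-\kappa_r}$ converge weakly to a probability law, so $\kappa_r(-i\theta)\to(-i\theta)^\gamma$ for real $\theta$. In the same way $\hk_r(i\theta)\to(i\theta)^{\hg}$ if $\hg>0$.

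Let $\hg=0$, and let $\widehat q_r$, $\widehat d_r$ and $\widehat\Pi_r$ be the killing rate, drift and L\'evy measure of $\hk_r$. The convergence $\hk_r\to1$ implies that, for each $t>0$,
\[
\widehat d_r+\int_{(0,t]}h\,\widehat\Pi_r(dh)\to0,\qquad \widehat q_r+\widehat\Pi_r(t,\infty)\to1 .
\]
So $\hk_r(i\theta)=1-\chi_r(\theta)+o(1)$, where $\chi_r(\theta)=\int_{(1,\infty)}e^{-i\theta h}\widehat\Pi_r(dh)$. For $z\ge1$ we have $\widehat\Pi_r[z,z+1]\le\widehat\Pi_{rz}[1,2]$, and therefore
\begin{equation}\label{spread}
\sup_{z\ge1}\widehat\Pi_r[z,z+1]\to0 .
\end{equation}
Consequently
\[
\int_{\mathbb R}|\chi_r(\theta)|^2e^{-\theta^2/2}d\theta
=\sqrt{2\pi}\iint_{(1,\infty)^2}e^{-(h-h')^2/2}\,\widehat\Pi_r(dh)\widehat\Pi_r(dh')\to0,
\]
and $\hk_r(i\theta)\to1$ locally in Lebesgue measure.

Put $n(r)=1/(\kappa(1/r)\hk(1/r))$, which is continuous and strictly increasing to $\infty$. By \eqref{WH}, the characteristic function of $X_{n(r)}/r$ is $\exp\{-\kappa_r(-i\theta)\hk_r(i\theta)\}$. In all cases it converges boundedly, and locally in measure, to that of $S_1^{\gamma,\hg}$. Parseval's identity gives $\e\varphi(X_{n(r)}/r)\to\e\varphi(S_1)$ for Schwartz functions $\varphi$. This proves (c), with the parameters of (b).
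\end{proof}

\begin{proof}[Proof of the remaining assertions in Theorem \ref{T2}]
Assume (c). Then $(X_{n(x)t}/x)_{t\ge0}$ converges in law to $S$ in the Skorokhod topology \cite[Corollary VII.3.6]{JS}. The ladder exponents of $S$ are $\lambda^\gamma$ and $\lambda^{\hg}$, and its L\'evy density on $(0,\infty)$ is $\pi^{-1}\Gamma(1+\alpha)\sin(\pi\gamma)z^{-1-\alpha}$. As $S$ does not creep upwards, Theorem \ref{T1} gives the law \eqref{limit} for its gaps at level $1$.

Let $\tau$ be the passage time of $S$ over $1$. By \eqref{limit}, $\overline S_{\tau-}<1<S_\tau$ a.s. Moreover, the supremum of $S$ over $[0,\tau)$ is approached at only one point of $[0,\tau]$. If $\hg=0$, this is because $S$ is strictly increasing. If $\hg>0$, it is because $S_{\tau-}<\overline S_{\tau-}$ and the local suprema of $S$ are distinct \cite[Chapter VI]{Ber}.

Suppose that a sequence of paths converges to a path with these properties, locally uniformly after time changes tending to the identity. After the time changes their passage times eventually equal $\tau$, and all five quantities converge. The continuous mapping theorem thus gives the convergence of \eqref{quint}.

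In particular $Z_x/x$ converges in law. The limit is non-constant, since under \eqref{limit} the pair $(u,w)$ has a density given $l$. This proves (a). The statement about $a$ and $b$ follows from the convergence of types theorem.

For (ii), regard $H$ as a L\'evy process in its own right. It has the same pair $(\cU_x,\cO_x)$ as $X$, and its gap $\cD_x$ vanishes. Its ascending renewal function is a multiple of $V$, and its descending one is constant. It suffices to apply (i) to $H$ with coefficients $(c_1,1,c_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Regularity implies that $V$ has no atoms. We repeat the preceding proof with $x\downarrow0$ and $r\downarrow0$. The direction of the limit was used in four places.

In Lemma \ref{L2}, take $\sigma(x)=x+\sup_{0<y\le x}s(y)$. Then \eqref{g3} holds for small $x$, and $V(0)=0$ gives $\sigma(x)\to0$. The bound on $g_{K\sigma(x)}(y)$ now follows from \eqref{tight} alone, so $\sigma(2\sigma(x))\le C'\sigma(x)$ for small $x$. Given a small $x$, start the iteration $x_{j+1}=2\sigma(x_j)$ so close to $0$ that $x_1\le x$. As before, $s(x)\le C'^2x$.

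In Lemma \ref{L6}, use \eqref{dyn} with $\theta\in[1/4,1/2]$. If $\liminf\zeta(r)<\delta<1$, it shows that $\zeta(r)\le\delta$ for all small $r$. Then $\limsup\zeta(r)$ equals its own square, and so it vanishes.

In Lemma \ref{L7}, we now know that $s(x)\to0$ and $a(x)\to0$. For index $1$, \eqref{one} with $r=s(x)$ contradicts \eqref{tight} at once. For index $0$, the argument applies with slow variation at $0$.

Finally we check \eqref{spread}. Suppose that $\hk$ is unbounded. For $rz\le\delta$, the bound $\widehat\Pi_{rz}[1,2]$ is uniformly small when $\delta$ is small. For $rz>\delta$, we use instead the bound $\Pi_{\widehat H}(\delta,\infty)/\hk(1/r)\to0$. If $\hk$ is bounded, then $\Pi_{\widehat H}$ is finite. It has no atoms, because $V$ has none and $\Pi_{\widehat H}(dh)=\int V(dl)\Pi_X(-l-dh)$ by Vigon's identity. So $\sup_y\Pi_{\widehat H}[y,y+r]\to0$, which gives \eqref{spread}.
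\end{proof}

\section{Some explicit examples}\label{examples}

\subsection{Oscillating processes attracted to a subordinator}

Let $X$ be compound Poisson with $\oP_X^+(x)=x^{-\gamma}$ and $\oP_X^-(x)=x^{-\gamma}/\log x$ for large $x$, where $0<\gamma<1$. It is attracted to $S^{\gamma,0}$, so Theorem \ref{T2} applies with $\hg=0$. Yet $X$ oscillates, by Erickson's test \cite{E73}. Since $\rho=1$, it satisfies none of the hypotheses of \cite[Theorem 3]{KPR}.

\subsection{The overshoot does not control the undershoot}

The function $\varpi(h)=h^{-3/2}(3+\sin\log h)$ is a decreasing L\'evy density on $(0,\infty)$. The corresponding Laplace exponent is $\lambda^{1/2}$ times a non-constant periodic function of $\log\lambda$. By Vigon's theorem of philanthropy \cite{V2}, any two unkilled subordinators with decreasing L\'evy densities are the ladder height processes of some L\'evy process.

Take $H$ to be $\gamma$-stable, and $\widehat H$ to be driftless with L\'evy density $\varpi$. Then the law of $(\cU_x,\cO_x)/x$ does not depend on $x$. But $\hV$ is not regularly varying, so neither the undershoot nor the crossing jump converges in type. The criteria in parts (i) and (ii) of Theorem \ref{T2} are therefore different.

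\subsection{The condition $c_1+c_3>0$ is needed}

Let $X$ be the driftless subordinator with L\'evy density $\varpi$, minus a unit drift. Its tail $\oP^+_X$ is not regularly varying, so (c) fails. We have $\mu_+=\infty$ by \eqref{depth}, so $\cU_x\to\infty$ in probability by Blackwell's theorem. As $X$ has no negative jumps and drifts to $+\infty$, $\hV$ is a multiple of an exponential law.

By \eqref{law}, given $\cU_x=u>0$, the law of $\cD_x$ is proportional to $\hV(dl)\oP_X^+(l+u)$. Since $\oP_X^+(l+u)/\oP_X^+(u)\to1$ as $u\to\infty$, the variable $\cD_x$ converges in law to that exponential law. So Theorem \ref{T2} is false for $(c_1,c_2,c_3)=(0,1,0)$.

\end{document}
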